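\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Fractional order statistic approximation by gamma smoothing:\\ a short proof and a corrected constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Goldman and Kaplan (2016) that compares linear combinations of interpolated and ideal fractional order statistics. In a gamma representation, the two statistics arise from one smooth random vector by two small independent shifts, so a Taylor expansion compares their distributions. The remainder improves from $O(n^{-3/2}[\log(n)]^3)$ to $O(n^{-3/2})$, and the density need only be locally Lipschitz. The $n^{-1}$ term in the original statement is too large by a factor of two, and we prove the corrected statement. Coverage, calibration, and power results for the confidence intervals of Hutson (1999) follow.
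\end{abstract}

\section{Introduction}

Order statistics give exact, distribution-free confidence intervals (CIs) for a quantile, but only at a discrete set of confidence levels. Hutson (1999) reaches the other levels by choosing a fractional index from a beta distribution and interpolating linearly between the two neighboring order statistics. The accuracy of this CI depends on how close the interpolated statistic is, in distribution, to the `ideal' fractional order statistic of Stigler (1977).

Goldman and Kaplan (2016), henceforth GK, answer this question in their main theorem (their Theorem 2). For a linear combination of any fixed number of quantiles, the two distribution functions differ by an explicit $n^{-1}$ term plus a uniform $O(n^{-3/2}[\log(n)]^3)$ remainder. This paper gives a much shorter proof of that theorem. We also derive GK's results on coverage and power (their Theorem 4). None of their lemmas is used.

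One correction is necessary. As printed, GK's $n^{-1}$ term lacks a factor of $1/2$, so we prove the theorem with this factor restored.\footnote{Theorem numbers and quoted formulas refer to the arXiv version of GK.} The factor matters in practice: their calibrated CI reverses the sign of the leading coverage error instead of removing it. In all other respects our statement is at least as strong as theirs. It has no logarithmic factors and requires less smoothness.

GK's proof is the only earlier one we know. It approximates the Dirichlet density and its derivatives by Stirling's formula, conditions on the spacings being interpolated, and carries the approximations through several changes of variables (their Lemmas 7 and 8). We retain their idea of comparing the two statistics within the same spacings by a second-order expansion, which they implement with the representation of Jones (2002). The difference is that we postpone normalizing the spacings. They are then independent of the rest of the sample, and the rest of the sample smooths the probability of \emph{every} event. No conditional density, or density of the statistic itself, has to be computed.

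The tools are classical. The gamma representation is in Ferguson (1973); see Reiss (1989) for exponential representations in the study of order statistics. Our normal approximation uses the replacement argument of Lindeberg (1922). Combining replacement with smoothing by convolution is standard in the theory of ideal metrics (Zolotarev, 1977; Rachev and Yukich, 1989). For a different interpolated CI, Beran and Hall (1993) obtain $O(n^{-1})$ coverage error, and Ho and Lee (2005) reduce it to $O(n^{-3/2})$ by calibration.

Section \ref{sec:theory} states the main theorem and explains the correction. Section \ref{sec:inference} applies it to quantile inference. Complete proofs are in Appendix \ref{sec:proofs}.

Throughout, $N\equiv n+1$. The standard normal density, distribution function (CDF), and $a$-quantile are $\phi$, $\Phi$, and $z_a$. Vectors are bold, matrices are underlined, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|_1$ is the $L^1(\mathbb R)$ norm. The letters $c$ and $C$ denote positive constants that may change between uses, and $n$ is always taken large enough.

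\section{Fractional order statistic theory}\label{sec:theory}

Let $X_{n:1}\le\cdots\le X_{n:n}$ be the order statistics of a sample with CDF $F$ and quantile function $Q\equiv F^{-1}$. The interpolated statistic is
\[
\hat Q^L_X(u)\equiv(1-\epsilon)X_{n:k}+\epsilon X_{n:k+1},\qquad k\equiv\lfloor Nu\rfloor,\quad \epsilon\equiv Nu-k .
\]
Let $\tilde Q^I_U(\cdot)$ be the Dirichlet process on $[0,1]$ whose index measure is $N$ times Lebesgue measure, so that $\tilde Q^I_U(u)\sim\beta(Nu,N(1-u))$. Let $B(\cdot)$ be a standard Brownian bridge. For fixed $J$ and fixed nonzero $\bm\psi\in\mathbb R^J$, define
\[
L^L\equiv\sum_{j=1}^J\psi_j\hat Q^L_X(u_j),\quad
L^I\equiv\sum_{j=1}^J\psi_jQ\bigl(\tilde Q^I_U(u_j)\bigr),\quad
L^B\equiv\sum_{j=1}^J\psi_jQ\bigl(u_j+n^{-1/2}B(u_j)\bigr).
\]
In $L^B$, $Q$ may be extended outside $(0,1)$ in any measurable way. We write $k_j$ and $\epsilon_j$ for the values of $k$ and $\epsilon$ at $u_j$.

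\begin{assumption}\label{a:iid}
The variables $X_1,\ldots,X_n$ are iid with continuous CDF $F$.
\end{assumption}

\begin{assumption}\label{a:f}
The points $0<\bar u_1<\cdots<\bar u_J<1$ are fixed. Near each $Q(\bar u_j)$, $F$ has a positive, Lipschitz derivative $f$.
\end{assumption}

Assumption \ref{a:f} is weaker than GK's requirement that $f$ be twice continuously differentiable.\footnote{GK's proof also takes the $\bar u_j$ distinct, through the condition $\Delta k_j\asymp n$. This cannot be dropped. If $u_1=u_2$ and $\bm\psi=(1,1)'$, the statistics equal those for $J=1$ and $\psi_1=2$, yet the two descriptions give different values of $\gamma$ below.} It lets us fix $\delta>0$ such that the intervals $I_j\equiv[\bar u_j-2\delta,\bar u_j+2\delta]$ are disjoint subsets of $(0,1)$ on which $Q'=1/f(Q)$ is positive and Lipschitz. Define
\begin{gather*}
w_j\equiv\frac{\psi_j}{f(Q(u_j))},\qquad
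\sigma^2\equiv\sum_{i,j=1}^Jw_iw_j\bigl(\min\{u_i,u_j\}-u_iu_j\bigr),\\
\gamma\equiv\sum_{j=1}^Jw_j^2\epsilon_j(1-\epsilon_j),\qquad
\mathbb X_K\equiv\sum_{j=1}^J\psi_jQ(u_j)+n^{-1/2}K .
\end{gather*}
The variance $\sigma^2$ is GK's $\mathcal V_{\bm\psi}$. It is bounded away from zero and infinity when $\max_j|u_j-\bar u_j|\le\delta$.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{a:iid} and \ref{a:f}, the following hold uniformly over $K\in\mathbb R$ and $\max_j|u_j-\bar u_j|\le\delta$.
\begin{enumerate}
\item The interpolated and ideal statistics satisfy
\[
P(L^L<\mathbb X_K)-P(L^I<\mathbb X_K)=\frac{\gamma}{2n}\,\frac{K\phi(K/\sigma)}{\sigma^3}+O(n^{-3/2}).
\]
\item The largest difference is
\[
\sup_K\bigl[P(L^L<\mathbb X_K)-P(L^I<\mathbb X_K)\bigr]=\frac{\gamma}{2n}\,\frac{e^{-1/2}}{\sqrt{2\pi}\,\sigma^2}+O(n^{-3/2}).
\]
Each $L\in\{L^L,L^I,L^B\}$ satisfies $P(L<\mathbb X_K)=\Phi(K/\sigma)+O(n^{-1/2})$. In particular,
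\[
\sup_K\bigl|P(L^L<\mathbb X_K)-P(L^B<\mathbb X_K)\bigr|=O(n^{-1/2}).
\]
\end{enumerate}
\end{theorem}

The implied constants depend only on $J$, $\bm\psi$, $\delta$, and the upper bound, lower bound, and Lipschitz constant of $Q'$ on the $I_j$. Thus $F$ may vary with $n$, as it does in GK's application to conditional quantiles.

GK state both expansions with $\gamma/n$ in place of $\gamma/(2n)$. By Theorem \ref{thm:main}, that version fails whenever $\gamma$ stays away from zero, as for the median with even $n$. The slip is only in their statement: the last display in their supplemental proof of part (i) also evaluates to our coefficient.

An exact calculation provides a check. For uniform $F$ and $J=\psi_1=1$, Dirichlet moments give
\[
\Var(L^I)-\Var(L^L)=\frac{\epsilon(1-\epsilon)}{(n+1)(n+2)} .
\]
After scaling by $\sqrt n$, interpolation therefore lowers the variance by about $\gamma/n$. The derivative of $\Phi(K/\sigma)$ with respect to $\sigma^2$ is $-K\phi(K/\sigma)/(2\sigma^3)$, which accounts for the factor $1/2$.

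\section{Quantile inference}\label{sec:inference}

Fix $p,\alpha\in(0,1)$. Let $\pi_n(u)\equiv P(\tilde Q^I_U(u)<p)$, and for $a\in(0,1)$ let $u(a)$ solve $\pi_n(u(a))=a$. In GK's notation, $u^h(\alpha)=u(\alpha)$ and $u^l(\alpha)=u(1-\alpha)$.

\begin{lemma}\label{lem:index}
The function $\pi_n$ decreases continuously and strictly from one to zero. Uniformly over $a,b$ in any compact subinterval of $(0,1)$,
\[
u(a)=p-n^{-1/2}z_a\sqrt{p(1-p)}+O(n^{-1}),\qquad |u(a)-u(b)|\le Cn^{-1/2}|a-b| .
\]
\end{lemma}

Write $\hat q(a)\equiv\hat Q^L_X(u(a))$. Hutson's lower, upper, and two-sided CIs for $Q(p)$ are, respectively,
\begin{equation}\label{eqn:CI}
\bigl(-\infty,\hat q(\alpha)\bigr),\qquad
\bigl(\hat q(1-\alpha),\infty\bigr),\qquad
\bigl(\hat q(1-\alpha/2),\hat q(\alpha/2)\bigr).
\end{equation}
With $\epsilon(a)$ the fractional part of $Nu(a)$, define
\[
\rho(a)\equiv\frac{\epsilon(a)[1-\epsilon(a)]\,|z_a|\,\phi(z_a)}{2p(1-p)}\,\sgn(a-1/2),\qquad
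\tilde a\equiv a-\frac{\rho(a)}{n}.
\]
The calibrated CIs replace each endpoint $\hat q(a)$ in \eqref{eqn:CI} by $\hat q(\tilde a)$.

\begin{theorem}\label{thm:CI}
Let Assumption \ref{a:iid} hold, and let Assumption \ref{a:f} hold with $J=1$ and $\bar u_1=p$.
\begin{enumerate}
\item The lower and upper CIs have respective coverage probabilities
\[
1-\alpha-\rho(\alpha)/n+O(n^{-3/2})\quad\text{and}\quad 1-\alpha+\rho(1-\alpha)/n+O(n^{-3/2}).
\]
\item The two-sided CI has coverage probability
\[
1-\alpha+[\rho(1-\alpha/2)-\rho(\alpha/2)]/n+O(n^{-3/2}).
\]
\item Each calibrated CI has coverage probability $1-\alpha+O(n^{-3/2})$.
\item Fix $\kappa\in\mathbb R$ and let $\theta\equiv\kappa f(Q(p))/\sqrt{p(1-p)}$. With or without calibration, the probabilities that the lower, upper, and two-sided CIs exclude $Q(p)+\kappa n^{-1/2}$ converge respectively to
\[
\Phi(z_\alpha+\theta),\qquad\Phi(z_\alpha-\theta),\qquad\Phi(z_{\alpha/2}+\theta)+\Phi(z_{\alpha/2}-\theta).
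\]
\end{enumerate}
\end{theorem}

For $\alpha<1/2$, the $n^{-1}$ terms in (i) and (ii) represent over-coverage. GK calibrate with $a-2\rho(a)/n$, which the proof below shows turns this into under-coverage of the same size.

The simulations in GK's supplemental appendix agree. For a two-sided $95\%$ CI with $n=10$ and $p=0.5$, they report coverage of $0.962$ before their calibration and $0.942$ after it. Both interpolation weights are then near $1/2$. Part (ii) predicts uncalibrated coverage of about $0.961$, whereas their formula predicts about $0.973$.

\section{Conclusion}

The $n^{-1}$ gap between interpolated and ideal fractional order statistics comes from one variance, $\epsilon(1-\epsilon)$, that linear interpolation removes from a gamma process. Isolating this variance gives a short proof of GK's expansion, with a sharper remainder and a weaker assumption. Users of the analytic calibration should halve the published adjustment.

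\appendix
\section{Proofs and additional lemmas}\label{sec:proofs}

\subsection*{Lemmas for proving Theorem \ref{thm:main}}

Neither lemma involves order statistics. In both, the dimension $d$ is fixed.

\begin{lemma}\label{lem:smooth}
Let $0=m_0<m_1<\cdots<m_d\le n$ be integers with $m_j-m_{j-1}\ge cn$. Let $\xi_1,\ldots,\xi_{m_d}$ be independent, each either standard exponential or $\mathcal N(1,1)$. For a Borel set $A\subseteq\mathbb R^d$, define
\[
S_j\equiv\xi_1+\cdots+\xi_{m_j},\qquad H(\bm x)\equiv P(\bm S+\bm x\in A).
\]
The following hold uniformly over $A$, $\bm x$, and the choices above.
\begin{enumerate}
\item The partial derivatives of $H$ of order $r\le5$ are continuous and $O(n^{-r/2})$.
\item Let $H^*$ be the function obtained when every $\xi_i$ is normal. The partial derivatives of $H-H^*$ of order $0\le r\le2$ are $O(n^{-(r+1)/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
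For part (i), let $g_s$ be either the $\mathrm{Gamma}(s,1)$ or the $\mathcal N(s,s)$ density, with $s>2$. In the two cases, respectively,
\[
g_s'(t)=g_{s-1}(t)\,\frac{s-1-t}{s-1}\qquad\text{and}\qquad g_s'(t)=g_s(t)\,\frac{s-t}{s}.
\]
Either way, Cauchy--Schwarz gives $\|g_s'\|_1\le(s-1)^{-1/2}$. Since $g_s$ is the $r$-fold convolution of $g_{s/r}$, we can put one derivative on each factor: for $s>2r$,
\[
\|g_s^{(r)}\|_1\le\|g_{s/r}'\|_1^r=O(s^{-r/2}).
\]
The increment $S_j-S_{j-1}$, with $S_0\equiv0$, has at least $cn/2$ summands of one type. Its density $\tilde g_j$ is therefore the convolution of a probability measure with some $g_s$, $s\ge cn/2$. Hence $\|\tilde g_j^{(r)}\|_1=O(n^{-r/2})$ for $r\le5$. With $t_0=x_0=0$,
\[
H(\bm x)=\int_A\prod_{j=1}^d\tilde g_j(t_j-t_{j-1}-x_j+x_{j-1})\,d\bm t .
\]
Translation is continuous in $L^1$, so we may differentiate five times under the integral. A derivative of order $r$ is a sum of at most $2^r$ terms, each bounded by some $\prod_j\|\tilde g_j^{(r_j)}\|_1$ with $\sum_jr_j=r$. This proves (i).

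For part (ii), replace the exponential summands by normal ones, one at a time. At the step that replaces $\xi_i$, let $H_i$ be the current function with that summand deleted. The proof of (i) applies to $H_i$. Let $\Psi$ be a derivative of $H_i$ of order $r\le2$, and let $v_j\equiv1\{i\le m_j\}$. The step changes the corresponding derivative of $H$ by
\[
E\,\Psi(\bm x+\zeta\bm v)-E\,\Psi(\bm x+\xi_i\bm v),\qquad\zeta\sim\mathcal N(1,1).
\]
By (i), $\Psi(\bm x+t\bm v)$ is a quadratic polynomial in $t$ plus $O(n^{-(r+3)/2}|t|^3)$. The first two moments of $\zeta$ and $\xi_i$ agree, so the change is $O(n^{-(r+3)/2})$. There are at most $n$ steps.
\end{proof}

\begin{lemma}\label{lem:half}
Let $\bm Z\sim\mathcal N(\bm0,\underline\Sigma)$ in $\mathbb R^d$ and $\tau^2\equiv\bm w'\underline\Sigma\bm w$, where $|\bm w|$ and the eigenvalues of $\underline\Sigma$ are bounded away from zero and infinity. Let $\ell$ be a Borel function with
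\begin{equation}\label{eqn:linear}
|\ell(\bm z)-\bm w'\bm z|\le Cn^{-1/2}(1+|\bm z|^2)\qquad\text{for }|\bm z|\le c\sqrt n .
\end{equation}
Then, uniformly over $K$, the function
\[
\bm y\mapsto P\bigl(\ell(\bm Z+\bm y)<K\bigr)-\Phi\bigl((K-\bm w'\bm y)/\tau\bigr)
\]
and its first and second partial derivatives are $O(n^{-1/2})$ at $\bm y=\bm0$.
\end{lemma}

\begin{proof}
With $\phi_{\underline\Sigma}$ the density of $\bm Z$, the function equals
\[
\int\bigl[1\{\ell(\bm z)<K\}-1\{\bm w'\bm z<K\}\bigr]\phi_{\underline\Sigma}(\bm z-\bm y)\,d\bm z .
\]
The density and its first two derivatives are bounded by $Ce^{-c|\bm z|^2}$, so the region where \eqref{eqn:linear} is not assumed contributes an exponentially small amount. Split the rest into shells $i-1\le|\bm z|<i$, $i\ge1$. In shell $i$, the indicators can differ only on the slab $|\bm w'\bm z-K|\le Cn^{-1/2}i^2$. This slab meets the ball of radius $i$ in a set of volume $O(n^{-1/2}i^{d+1})$. Finally, $\sum_ii^{d+1}e^{-c(i-1)^2}<\infty$.
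\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}

\paragraph{Step 1: separating the interpolated spacings.}
Let $G$ be a gamma process: $G(0)=0$, with independent increments $G(t)-G(s)\sim\mathrm{Gamma}(t-s,1)$. Normalized independent gamma variables have a Dirichlet distribution, as do uniform spacings. We may therefore take
\[
\tilde Q^I_U(u)=G(Nu)/G(N),\qquad X_{n:k}=Q\bigl(G(k)/G(N)\bigr).
\]
For $j\le J$, let $\eta_j\equiv G(k_j+1)-G(k_j)$. Set $d\equiv J+1$, $u_d\equiv1$, $k_d\equiv N$, and $\epsilon_d\equiv\eta_d\equiv0$. For $j\le d$, define
\[
S_j\equiv G(k_j)-\sum_{i<j}\eta_i,\qquad
D_j\equiv\sum_{i<j}\eta_i+\epsilon_j\eta_j,\qquad
\Delta_j\equiv G(Nu_j)-G(k_j)-\epsilon_j\eta_j .
\]
Thus $S_j+D_j$ is the linear interpolant of $G$ at $Nu_j$, while $S_j+D_j+\Delta_j=G(Nu_j)$.

The vector $\bm S$ consists of partial sums of the unit increments of $G$ other than $\eta_1,\ldots,\eta_J$. It is as in Lemma \ref{lem:smooth}, with exponential summands and $m_j=k_j-j+1$. It is independent of $(\bm\eta,\bm D,\bm\Delta)$, which depends only on the increments of $G$ within the intervals $[k_j,k_j+1]$, $j\le J$.

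For $j\le J$, split $\eta_j$ at $Nu_j$ into independent parts $\eta_j^-$ and $\eta_j^+$. The first has mean and variance $\epsilon_j$, and the second has mean and variance $1-\epsilon_j$. Then $\Delta_j=(1-\epsilon_j)\eta_j^--\epsilon_j\eta_j^+$ has mean zero and variance $\epsilon_j(1-\epsilon_j)$, and it is uncorrelated with $\eta_j$. Different intervals are independent, so
\begin{equation}\label{eqn:moments}
E\bm\Delta=\bm0,\qquad E(\bm\Delta\bm D')=\underline0,\qquad E(\bm\Delta\bm\Delta')=\operatorname{diag}\{\epsilon_j(1-\epsilon_j)\}.
\end{equation}
Also, $|D_j|$ and $|\Delta_j|$ are at most $\sum_i\eta_i$, so their third absolute moments are bounded.

\paragraph{Step 2: writing both probabilities with one function.}
Let $Q_*$ be the continuous nondecreasing function on $\mathbb R$ that equals $Q$ on $[\bar u_1-2\delta,\bar u_J+2\delta]$ and is constant on either side. Define
\[
h(\bm t)\equiv\sum_{j=1}^J\psi_jQ_*(t_j/t_d),\qquad H(\bm x)\equiv P\bigl(h(\bm S+\bm x)<\mathbb X_K\bigr),
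\]
with $h(\bm t)\equiv0$ if $t_d\le0$. Lemma \ref{lem:smooth} applies to $H$.

Let $\Omega$ be the event that $G(N)\ge n/2$ and that $G(k_j)/G(N)$ and $G(k_j+1)/G(N)$ lie in $I_j$ for all $j\le J$. Since $E[G(t)-t]^4=3t^2+6t$, Markov's inequality gives $P(\Omega^c)=O(n^{-2})$. On $\Omega$ we have $L^I=h(\bm S+\bm D+\bm\Delta)$, so independence gives
\begin{equation}\label{eqn:LI}
P(L^I<\mathbb X_K)=E\,H(\bm D+\bm\Delta)+O(n^{-2}).
\end{equation}

To treat $L^L$, work on $\Omega$, fix $j\le J$, and put $y_e\equiv[G(k_j)+e\eta_j]/G(N)$ for $e\in[0,1]$. Because $Q'$ is Lipschitz on $I_j$,
\[
\hat Q^L_X(u_j)=(1-\epsilon_j)Q(y_0)+\epsilon_jQ(y_1)=Q(y_{\epsilon_j})+O\bigl((y_1-y_0)^2\bigr).
\]
The left side equals $Q(y)$ for some $y\in[y_0,y_1]$. As $Q'$ is bounded below and $G(N)\ge n/2$, there is a constant $C_0$ such that
\[
|y-y_{\epsilon_j}|\le\frac{C_0\eta_j^2}{nG(N)} .
\]
Let $R_j\equiv C_0\sgn(\psi_j)\eta_j^2/n$ for $j\le J$, and $R_d\equiv0$. Monotonicity of $Q_*$ now gives, on $\Omega$,
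\[
h(\bm S+\bm D-\bm R)\le L^L\le h(\bm S+\bm D+\bm R).
\]
Up to $O(n^{-2})$, the probability $P(L^L<\mathbb X_K)$ thus lies between $E\,H(\bm D+\bm R)$ and $E\,H(\bm D-\bm R)$. Since $\nabla H=O(n^{-1/2})$ and $E|\bm R|=O(n^{-1})$,
\begin{equation}\label{eqn:LL}
P(L^L<\mathbb X_K)=E\,H(\bm D)+O(n^{-3/2}).
\end{equation}

\paragraph{Step 3: Taylor expansion.}
By Lemma \ref{lem:smooth}(i),
\[
H(\bm x)=H(\bm0)+\nabla H(\bm0)'\bm x+\tfrac12\bm x'\nabla^2H(\bm0)\bm x+O(n^{-3/2}|\bm x|^3).
\]
Insert this in \eqref{eqn:LI} and \eqref{eqn:LL} and subtract. By \eqref{eqn:moments}, only the variances of the $\Delta_j$ remain:
\begin{equation}\label{eqn:diff}
P(L^L<\mathbb X_K)-P(L^I<\mathbb X_K)=-\frac12\sum_{j=1}^J\epsilon_j(1-\epsilon_j)\,\partial_j^2H(\bm0)+O(n^{-3/2}).
\end{equation}
The bound on $\nabla H$ also shows that each of the two probabilities is $H(\bm0)+O(n^{-1/2})$.

\paragraph{Step 4: evaluating the coefficient.}
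With normal summands, $\bm S$ becomes $\bm m+\sqrt n\bm Z$. Here $m_j=nu_j+O(1)$, and $\bm Z$ is centered normal with covariances
\[
\min\{m_i,m_j\}/n=\min\{u_i,u_j\}+O(n^{-1}).
\]
This matrix is uniformly positive definite because the points $0,u_1,\ldots,u_d$ are separated. In the notation of Lemma \ref{lem:smooth},
\[
H^*(\bm x)=P\bigl(\ell(\bm Z+n^{-1/2}\bm x)<K\bigr),\qquad
\ell(\bm z)\equiv\sqrt n\,\bigl[h(\bm m+\sqrt n\bm z)-\mathbb X_0\bigr].
\]
For $|\bm z|\le c\sqrt n$ with $c$ small, the ratio
\[
\frac{m_j+\sqrt nz_j}{m_d+\sqrt nz_d}=u_j+\frac{z_j-u_jz_d}{\sqrt n}+O\Bigl(\frac{1+|\bm z|^2}{n}\Bigr)
\]
lies in $I_j$, where $Q'$ is Lipschitz. Hence \eqref{eqn:linear} holds with $w_1,\ldots,w_J$ from Section \ref{sec:theory} and $w_d\equiv-\sum_{j\le J}w_ju_j$. Moreover,
\[
\tau^2=\Var\Bigl(\sum_{j\le J}w_j(Z_j-u_jZ_d)\Bigr)=\sigma^2+O(n^{-1}).
\]
Lemma \ref{lem:smooth}(ii) and Lemma \ref{lem:half} now give
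\begin{equation}\label{eqn:coef}
H(\bm0)=\Phi(K/\tau)+O(n^{-1/2}),\qquad
\partial_j^2H(\bm0)=-\frac{w_j^2}{n}\,\frac{K\phi(K/\tau)}{\tau^3}+O(n^{-3/2}).
\end{equation}
We may replace $\tau$ by $\sigma$, because $\Phi(K/\tau)$ and $K\phi(K/\tau)/\tau^3$ have $\tau$-derivatives bounded uniformly over $K$. Substituting in \eqref{eqn:diff} proves part (i).

For part (ii), $K\phi(K/\sigma)$ is maximized at $K=\sigma$, which gives the first formula. The normal approximations for $L^L$ and $L^I$ follow from Step 3 and \eqref{eqn:coef}. For $L^B$, apply Lemma \ref{lem:half} in dimension $J$, with $Z_j=B(u_j)$ and
\[
\ell(\bm z)=\sqrt n\sum_{j=1}^J\psi_j\bigl[Q(u_j+n^{-1/2}z_j)-Q(u_j)\bigr].
\]
Then \eqref{eqn:linear} holds with $\bm w=(w_1,\ldots,w_J)'$, and $\tau=\sigma$. \qed

\subsection*{Proof of Lemma \ref{lem:index}}

Let $Y$ and $Y^*$ be independent $\beta(Nu,N(1-u))$ variables, and let $\lambda(y)\equiv\log[y/(1-y)]$. Their density is proportional to $e^{Nu\lambda(y)}y^{-1}(1-y)^{N-1}$, an exponential family in $u$. Therefore
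\begin{equation}\label{eqn:slope}
-\pi_n'(u)=-N\Cov\bigl(\lambda(Y),1\{Y<p\}\bigr)=N\,E\bigl[(\lambda(Y)-\lambda(Y^*))1\{Y^*<p\le Y\}\bigr]>0 .
\end{equation}
Since $EY=u$, Markov's inequality gives the limits one and zero as $u\to0$ and $u\to1$.

Theorem \ref{thm:main}(ii) with uniform $F$ gives, uniformly over $y$ and over $u$ near $p$,
\begin{equation}\label{eqn:beta}
P(Y<y)=\Phi\Bigl(\sqrt n\,(y-u)/\sqrt{u(1-u)}\Bigr)+O(n^{-1/2}).
\end{equation}
Take $y=p$ and $u=p\pm Mn^{-1/2}$ for a large constant $M$. Monotonicity of $\pi_n$ then shows that $|u(a)-p|\le Mn^{-1/2}$. Taking $u=u(a)$ and applying $\Phi^{-1}$ gives the expansion of $u(a)$.

Finally, $\lambda'\ge4$, so \eqref{eqn:slope} and \eqref{eqn:beta} imply, for $|u-p|\le Mn^{-1/2}$,
\[
-\pi_n'(u)\ge4Nn^{-1/2}P(Y\ge p+n^{-1/2})\,P(Y^*<p)\ge c\sqrt n .
\]
The bound on $|u(a)-u(b)|$ follows from the mean value theorem. \qed

\subsection*{Proof of Theorem \ref{thm:CI}}

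Apply Theorem \ref{thm:main} with $J=\psi_1=1$, $u=u(a)$, and $K=\sqrt n\,[Q(p)-Q(u)]+\kappa$. By Lemma \ref{lem:index}, uniformly over $a$ in compact subintervals of $(0,1)$,
\[
\frac K\sigma=z_a+\theta+O(n^{-1/2}),\qquad
\frac\gamma{\sigma^2}=\frac{\epsilon(a)[1-\epsilon(a)]}{p(1-p)}+O(n^{-1/2}).
\]
Continuity of $F$ makes $Q$ strictly increasing, so $P(L^I<Q(p))=P(L^I\le Q(p))=a$. Theorem \ref{thm:main}(i) with $\kappa=0$ and Theorem \ref{thm:main}(ii) with general $\kappa$ then give
\begin{align}
P\bigl(\hat q(a)<Q(p)\bigr)&=a+\rho(a)/n+O(n^{-3/2}),\label{eqn:tail}\\
P\bigl(\hat q(a)<Q(p)+\kappa n^{-1/2}\bigr)&=\Phi(z_a+\theta)+O(n^{-1/2}).\label{eqn:power}
\end{align}
Both also hold with weak inequalities, since uniformity over $K$ allows limits from the right.

The lower endpoint of the two-sided CI is almost surely below its upper endpoint, so the two ways of excluding a point are disjoint events. Thus \eqref{eqn:tail} gives parts (i) and (ii). Equation \eqref{eqn:power} gives part (iv), including the calibrated case because $\tilde a\to a$.

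For part (iii), $\tilde a-a=O(n^{-1})$, so Lemma \ref{lem:index} gives $N|u(\tilde a)-u(a)|=O(n^{-1/2})$. The product $\epsilon(1-\epsilon)$ is a Lipschitz function of $Nu$, even across integers. Hence $\rho(\tilde a)=\rho(a)+O(n^{-1/2})$, and \eqref{eqn:tail} at level $\tilde a$ becomes
\[
P\bigl(\hat q(\tilde a)<Q(p)\bigr)=a+O(n^{-3/2}).
\]
This proves (iii). At GK's level $a-2\rho(a)/n$, the same calculation gives $a-\rho(a)/n+O(n^{-3/2})$. \qed

\end{document}
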